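\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{An unbroken $R$ symmetry for flipped $SU(5)$ unified in five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that flipped $SU(5)$, embedded in five-dimensional $SO(10)$, can have an unbroken symmetry that forbids the $\mu$ term and the $d=4$ and $d=5$ proton decay operators to all orders in perturbation theory, and yet allows the seesaw mechanism. Such symmetries are classified for arbitrary representations of $SU(5)\times U(1)$. If the light spectrum is that of the MSSM, exactly two forbid $\mu$ and allow Majorana neutrino masses, a $Z_4^R$ and a $Z_8^R$. If no field has weak isospin above one, they also fix the field content, up to singlets and vector-like multiplets. The Higgs sector must be that of the missing partner mechanism, and each family must fill a ${\bf 16}+{\bf 10}$ of $SO(10)$. Both symmetries are realized in an explicit model, which accommodates realistic fermion masses and the unification of the gauge couplings.
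\end{abstract}

\maketitle

\section{Introduction}

Flipped $SU(5)$ \cite{flipped,AEHN} makes the colored Higgs fields superheavy with two cubic couplings that give no mass to the doublets. Barr and Dorsner \cite{BD} showed that this missing partner mechanism survives unification in $SO(10)$, provided the unification takes place in five dimensions. The mechanism does not, however, forbid a direct mass $\mu$ for the doublets, or proton decay operators generated at the cutoff. A symmetry is needed for that, and the obvious candidates also forbid Majorana masses for the neutrinos. In Ref.~\cite{BD} the symmetry is therefore broken. This brings back $\mu$ and $d=5$ proton decay, and to control them the breaking scale is put by hand at about $10^{-4}M_{GUT}$.

We shall show that the symmetry need not be broken at all until supersymmetry is. We first determine every unbroken symmetry that can forbid $\mu$ in a flipped $SU(5)$ theory with the MSSM spectrum. With the usual families, no Higgs sector of any size removes the conflict with neutrino masses. There is one other possibility, in which the quarks and leptons have missing partners too. It allows neutrino masses just when the symmetry is $Z_4^R$ or $Z_8^R$, and its families fall into $SO(10)$ multiplets although this was not assumed. We then build it into the five-dimensional theory.

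The conflict has been met many times. Kuflik and Marsano \cite{KM} showed, for the minimal field content, that $\mu$ cannot be forbidden once the Majorana mass term is allowed. Paraskevas and Tamvakis \cite{PT} looked for anomaly-free discrete $R$ symmetries with the usual families, and were led to models with light exotic fields and no Majorana masses. Hamaguchi, Hor and Nagata \cite{HHN} protect $\mu$ and obtain a seesaw by means of a $U(1)_R$ broken above $M_{GUT}$. Their model has a color triplet at an intermediate scale and needs a separate $R$ parity. Outside flipped $SU(5)$, protection to all orders is known in $SU(5)$ orbifold models \cite{Kawamura,HN,HMR}, in other product groups \cite{IY}, and in $SO(10)$ with ${\bf 126}+\overline{\bf 126}$ \cite{BGT}. The groups $Z_4^R$ and $Z_8^R$ are themselves familiar as symmetries of the MSSM \cite{BGW,Lee}.

For a simple group in four dimensions, counting arguments show that an unbroken $R$ symmetry is incompatible with the MSSM spectrum \cite{FRV,CLRS}; see also Refs.~\cite{GW,HIS}. The latest form of this theorem, due to Chen, Liu, Ratz and Stewart \cite{CLRS}, uses the Weyl transformations that preserve the Cartan subalgebra of the Standard Model. As they note, these give no obstruction in flipped $SU(5)$. We use the same kind of index, but with a Weyl transformation that preserves only a three-dimensional subspace of that algebra. This turns out to be enough for a complete answer.

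The families we arrive at were considered by Barr \cite{Barr13} for another purpose. He added a ${\bf 5}+\overline{\bf 5}$ to each family, and observed that the flipped gauge bosons cease to mediate proton decay in the limit where a certain mass vanishes. That work involved neither supersymmetry nor doublet-triplet splitting. Here the same fields are derived from the requirements on $\mu$ and on neutrino masses, and the symmetry makes his limit exact.

\section{Unbroken symmetries in four dimensions}

\subsection{The usual families}

Let $G=SU(5)\times U(1)_X$. Naming Standard Model representations after the fields that usually fill them, we have
\begin{equation}
\begin{gathered}
{\bf 10}^1=Q+d^c+\nu^c,\qquad \overline{\bf 5}^{-3}=u^c+L,\qquad {\bf 1}^5=e^c,\\
{\bf 5}^{-2}=\overline{d^c}+L,\qquad \overline{\bf 5}^{2}=d^c+\overline L .
\end{gathered}
\end{equation}
The Higgs fields of Ref.~\cite{AEHN} are $H={\bf 10}^1$, $\overline H=\overline{\bf 10}^{-1}$, $h={\bf 5}^{-2}\supset H_d$ and $\overline h=\overline{\bf 5}^2\supset H_u$. Their couplings are $hHH+\overline h\,\overline H\,\overline H$.

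Suppose that a symmetry commutes with $G$ and leaves $H$ and $\overline H$ invariant. Then $h$ and $\overline h$ transform like the superpotential $W$. The usual Yukawa couplings then allow the families to change only by a common sign. Thus $H_uH_d$ and the neutrino mass operator $(LH_u)^2$ both transform like $W^2$, and are allowed or forbidden together.

To see how general this difficulty is, we drop all restrictions on the representations and assume only the following.

\begin{enumerate}
\item[(i)] The theory is supersymmetric and weakly coupled, with gauge group $G$ and finitely many chiral multiplets. Its vacuum breaks $G$ to the Standard Model group with the flipped hypercharge.
\item[(ii)] The vacuum is invariant under a linear unitary symmetry $r$ that commutes with the Standard Model group. It is the product of an element of $G$ and a transformation commuting with $G$. It multiplies $\theta$ by a phase $\zeta$, and so $W$ by $\zeta^2$. Non-$R$ symmetries are included.
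\item[(iii)] The massless fields are those of the MSSM, and possibly Standard Model singlets. On each of $Q$, $u^c$, $d^c$, $L$, $e^c$, $H_u$, $H_d$, the symmetry acts by a phase that does not depend on the family.
\item[(iv)] The symmetry allows $Qu^cH_u$, $Qd^cH_d$ and $Le^cH_d$, and forbids $H_uH_d$.
\end{enumerate}

Family independence is automatic if $r$ allows the observed quark and lepton mass matrices. Its action on the three $Q$, or on the three $L$, then commutes with two nondegenerate hermitian matrices whose mixing matrix has no zero entry.

We shall prove that, \emph{up to a hypercharge rotation and $(-1)^F$, there are only two ways in which $r$ can act on the light superfields:}
\begin{equation}
\label{classes}
\begin{array}{l|ccccccc}
 & Q & u^c & d^c & L & e^c & H_u & H_d\\ \hline
\text{usual} & \eta & \eta & \eta & \eta & \eta & \zeta^2 & \zeta^2\\
\text{crossed}\ & \ \zeta^{-1} & \ \zeta\ & \ \zeta\ & \ \zeta^{3} & \ \zeta^{-3} & \zeta^2 & \zeta^2
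\end{array}
\end{equation}
\emph{Here $\eta=\pm1$ and $\zeta^2\neq1$. The operator $(LH_u)^2$ is allowed if and only if the action is crossed and $\zeta^8=1$.}

\subsection{A counting rule}

The elements of $G$ that commute with the Standard Model group are of the form $e^{i(aY+bX)}$. After multiplying $r$ by a hypercharge rotation, we may therefore assume that it commutes with all of $G$.

Label an element $t$ of the Cartan subalgebra of $G$ by its five eigenvalues $x_1,\dots,x_5$ on ${\bf 5}^{-2}$, the first three referring to color. These are independent real numbers, and the Weyl group permutes them. With $\sigma=\frac12\sum_i x_i$, the weights are
\begin{equation}
\label{weights}
{\bf 10}^1:\ \ p_{ij}=x_i+x_j-\sigma,\qquad
\overline{\bf 5}^{-3}:\ \ \sigma-x_i,\qquad
{\bf 1}^5:\ \ -\sigma .
\end{equation}
The Cartan subalgebra of the Standard Model is the hyperplane $p_{45}=0$.

Now consider all the left-handed fermions. The gauginos have $r$ eigenvalue $\zeta$. A chiral superfield with eigenvalue $\xi$ has a fermion with eigenvalue $\xi/\zeta$. Let $\chi_z(t)$ be the trace of $e^{it}$ over the fermions with eigenvalue $z$, and define
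\begin{equation}
\label{index}
I_z(t)=\chi_z(t)-\chi_{1/z}(t)^* .
\end{equation}
This function has two properties. First, it is symmetric in the $x_i$, since each eigenspace of $r$ is a representation of $G$. Second, on $p_{45}=0$ it can be computed from the massless fermions alone. The reason is that the mass matrix is a bilinear form invariant under $r$ and the Standard Model group. It is nondegenerate on the massive fermions, and so identifies those of eigenvalue $z$ with the conjugates of those of eigenvalue $1/z$.

We apply these properties to the two elements
\begin{equation}
t=(0,\,s+\alpha,\,s-\alpha,\,s+\beta,\,s-\beta),\qquad
t'=(0,\,s+\beta,\,s-\beta,\,s+\alpha,\,s-\alpha).
\end{equation}
Both have $p_{45}=0$, and they differ by a permutation. So the MSSM fermions by themselves must give $I_z(t)=I_z(t')$.

Write $w=e^{is}$, $A=2\cos\alpha$ and $B=2\cos\beta$. Going from $t$ to $t'$ interchanges $A$ and $B$. Equation~(\ref{weights}) gives the following traces, with $\Delta=[{\rm tr}\,e^{it}-{\rm tr}\,e^{it'}]/(B-A)$:
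\begin{equation}
\begin{array}{l|c|c}
 & {\rm tr}\,e^{it} & \Delta\\ \hline
Q & AB+B/w & 1/w\\
u^c & w^2+Aw & -w\\
d^c & 1+A/w & -1/w\\
L,\ H_d & Bw & w\\
H_u & B/w & 1/w\\
e^c & 1/w^{2} & 0\\
\text{gauginos}\ & \ A^2+B^2+A(w+1/w)\ & \ -w-1/w
\end{array}
\end{equation}
Singlets have $\Delta=0$.

Let $z_Q,z_u,\dots$ be the eigenvalues of the light fermions. Let $[a]$ equal $1$ if $a=z$ and $0$ otherwise. The coefficient of $(B-A)/w$ in $I_z(t)-I_z(t')$ must vanish, so for every $z$
\begin{equation}
\label{rule}
3[z_Q]+3[z_u^{-1}]+[z_{H_u}]+[\zeta^{-1}]
=3[z_d]+3[z_L^{-1}]+[z_{H_d}^{-1}]+[\zeta] .
\end{equation}

The same reasoning covers orbifold models whose boundary conditions leave $G$ unbroken. Below the cutoff they have finitely many Kaluza-Klein levels. Before $G$ is broken, the fermions of each nonzero level form Dirac pairs invariant under $G$ and $r$, so they add nothing to $I_z$.

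\subsection{The allowed symmetries}

By Eq.~(\ref{rule}), the number $[z_{H_u}]+[\zeta^{-1}]-[z_{H_d}^{-1}]-[\zeta]$ is a multiple of three. Its modulus is at most two, so it vanishes. The rule therefore splits into two equalities of unordered pairs,
\begin{equation}
\label{pairs}
\{z_{H_u},\zeta^{-1}\}=\{z_{H_d}^{-1},\zeta\},\qquad
\{z_Q,z_u^{-1}\}=\{z_d,z_L^{-1}\}.
\end{equation}
Since $\mu$ is forbidden, $z_{H_u}\neq z_{H_d}^{-1}$. The first equality then gives $z_{H_u}=z_{H_d}=\zeta$ and $\zeta^2\neq1$. Thus $r$ is an $R$ symmetry, and both Higgs doublets transform like $W$. The Yukawa couplings now require
\begin{equation}
\label{yuk}
z_Qz_u=z_Qz_d=z_Lz_e=\zeta^{-2},
\end{equation}
and in particular $z_u=z_d$.

The second equality in Eq.~(\ref{pairs}) can hold in two ways. If $z_Q=z_d$ and $z_u=z_L$, then Eq.~(\ref{yuk}) makes all five eigenvalues equal to $\eta\zeta^{-1}$. This is the usual action. Otherwise $z_uz_d=z_Qz_L=1$, which gives
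\begin{equation}
z_u=z_d=\eta,\qquad z_Q=\eta\zeta^{-2},\qquad z_L=\eta\zeta^{2},\qquad z_e=\eta\zeta^{-4}.
\end{equation}
The superfields then transform as in the second row of Eq.~(\ref{classes}), with $\eta\zeta$ in place of $\zeta$. Multiplication by $(-1)^F$ reverses the sign of $\zeta$ without changing the phases of the superfields, so we may set $\eta=1$.

In the usual case $(LH_u)^2$ has phase $\zeta^4\neq\zeta^2$. In the crossed case it has phase $\zeta^{10}$, which equals $\zeta^2$ just when $\zeta^8=1$. This completes the proof.

If the light $Q$ and $d^c$ share a ${\bf 10}^1$, as in Ref.~\cite{BD}, they have the same phase and the action is the usual one. That action occurs in known models \cite{KS,PT}. We now see that no enlargement of their Higgs sectors can make it compatible with Majorana masses for the light neutrinos, so long as the light spectrum is that of the MSSM.

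From here on we take the crossed case, with $\zeta$ of order $N=4$ or $8$. We write the phase of a superfield as $\zeta^R$, so that $W$ has $R=2$ and
\begin{equation}
\label{R}
R(Q,u^c,d^c,L,e^c,H_u,H_d)=(-1,1,1,3,-3,2,2)\pmod N .
\end{equation}
The equivalent charges $R+12Y$ are $(1,1,1,1,1,0,0)$ modulo 4 and $(1,1,5,5,1,0,4)$ modulo 8. These are the $Z_4^R$ and $Z_8^R$ of Ref.~\cite{Lee}. That work assumed Georgi-Glashow charges and universal anomalies, neither of which was assumed here. Its other three solutions, of orders 6, 12 and 24, cannot come from flipped $SU(5)$ under assumptions (i)--(iii).

\subsection{The field content}

The charges of Eq.~(\ref{R}) result from the following multiplets, whose values of $R$ are shown in parentheses:
\begin{subequations}
\label{content}
\begin{align}
\text{Higgs:}\quad & {\bf 10}^1(0)+\overline{\bf 10}^{-1}(0)+{\bf 5}^{-2}(2)+\overline{\bf 5}^{2}(2),\\
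\text{each family:}\quad & {\bf 10}^1(-1)+{\bf 5}^{-2}(3)+\overline{\bf 5}^{-3}(1)+\overline{\bf 5}^{2}(1)+{\bf 1}^5(-3).
\end{align}
\end{subequations}
The first line is just $H$, $\overline H$, $h$, $\overline h$. Its quark doublets pair with the broken gauginos and its triplets with each other, leaving $H_u$ and $H_d$. In the second line the couplings ${\bf 10}^1\,{\bf 5}^{-2}H$ and $\overline{\bf 5}^{-3}\,\overline{\bf 5}^{2}H$ have $R=2$. They give the masses indicated by arrows:
\begin{equation*}
\begin{array}{ccccccc}
\begin{pmatrix} d^c\\ Q,\ \nu^c\end{pmatrix} &
\begin{matrix}\longleftrightarrow\\ \ \end{matrix} &
\begin{pmatrix}\overline{d^c}\\ L\end{pmatrix} & \qquad &
\begin{pmatrix} L\\ u^c\end{pmatrix} &
\begin{matrix}\longleftrightarrow\\ \ \end{matrix} &
\begin{pmatrix}\overline L\\ d^c\end{pmatrix}\\
{\bf 10}^1 && {\bf 5}^{-2} && \overline{\bf 5}^{-3} && \overline{\bf 5}^{2}
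\end{array}
\end{equation*}
The lower entries have no partners. Together with $e^c$ they make one family.

This choice is essentially unique. \emph{Suppose that (i)--(iv) hold, that $(LH_u)^2$ is allowed, and that no field has weak isospin greater than one. Then the chiral multiplets are those of Eq.~(\ref{content}), together with singlets of $G$ and multiplets that admit mass terms invariant under $G$ and $r$.} The condition on isospin is met by all $SO(10)$ representations up to and including the ${\bf 210}$.

To prove this, let $I_z^0$ be the function (\ref{index}) for the gauginos and the multiplets (\ref{content}). On $p_{45}=0$ the functions $I_z$ and $I_z^0$ can differ only through Standard Model singlets, that is, by a constant $c_z$. The function $D_z=I_z-I_z^0-c_z$ is symmetric, so it vanishes on all ten hyperplanes $p_{ij}=0$.

Take a generic point $t$, and move along the line $x_4\to x_4+\tau$, $x_5\to x_5-\tau$. This is the direction of $2T_3$. By the condition on isospin, $D_z$ on this line contains only the powers $e^{ik\tau}$ with $|k|\le2$. Unless it vanishes identically, it has at most four zeros modulo $2\pi$. But it vanishes at the six points
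\begin{equation}
\tau=-p_{i4}(t),\qquad \tau=p_{i5}(t),\qquad i=1,2,3 .
\end{equation}
These are six different linear forms in $t$, so for generic $t$ the points are distinct modulo $2\pi$. Hence $D_z$ vanishes at generic points, and by continuity everywhere.

Let $n(\rho,z)$ be the number of chiral multiplets in the irreducible representation $\rho$ whose fermions have eigenvalue $z$. Characters are linearly independent. So for every nontrivial $\rho$, the difference $n(\rho,z)-n(\overline\rho,1/z)$ is the same as for Eq.~(\ref{content}). No two entries of that list cancel in this difference, because for conjugate representations in it the sum of the $R$ charges is $-1$, $0$, $3$, $4$ or $5$, and never $2$ modulo $N$. The theory thus contains the whole list. The other nonsinglet multiplets come in pairs $(\rho,z)$, $(\overline\rho,1/z)$, or are real with $z=\pm1$. In both cases an invariant mass term exists, as claimed.

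The combination $q=2R+X$ equals $-1$ on the ${\bf 10}^1$, $\overline{\bf 5}^{-3}$ and ${\bf 1}^5$ of a family, and $4$ on its other two multiplets. A family is therefore a ${\bf 16}+{\bf 10}$, and $q$ commutes with $SO(10)$. The Higgs fields do not fill $SO(10)$ multiplets, and for them the fifth dimension is needed.

\section{An $SO(10)$ model in five dimensions}

We keep the geometry and the bulk Higgs fields of Ref.~\cite{BD}. The orbifold $S^1/(Z_2\times Z_2')$ is an interval $0\le y\le\ell$. The brane $O$ at $y=0$ has $SO(10)$ symmetry, and the brane $O'$ at $y=\ell$ has only $G$.

In four-dimensional superfields \cite{AGW} the gauge multiplet is $(V,\Sigma)$ and a hypermultiplet is $(\Phi,\Phi^c)$. The components of $V$ in $G$ have parities $(+,+)$, and the rest have $(+,-)$. The components of $\Phi$ listed in Table~\ref{fields} have $(+,+)$, and the rest have $(+,-)$. Both parities are reversed for $\Sigma$ and $\Phi^c$. The fields that are even at $O'$ form a real representation of $G$, so there are no localized gauge anomalies.

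\begin{table}[h]
\caption{\label{fields}The fields of the model. The ${\bf 1}'_i$ are present only for $N=8$.}
\begin{ruledtabular}
\begin{tabular}{lccl}
Field & Location & $q$ & Zero modes, with $R$ in parentheses\\ \hline
${\bf 16}_H$ & bulk & $1$ & $H={\bf 10}^1(0)$\\
$\overline{\bf 16}_H$ & bulk & $-1$ & $\overline H=\overline{\bf 10}^{-1}(0)$\\
${\bf 10}_{1H}$ & bulk & $2$ & $h={\bf 5}^{-2}(2)$\\
${\bf 10}_{2H}$ & bulk & $6$ & $\overline h=\overline{\bf 5}^{2}(2)$\\
${\bf 16}_i$ & $O$ & $-1$ & ${\bf 10}^1(-1)$, $\overline{\bf 5}^{-3}(1)$, ${\bf 1}^5(-3)$\\
${\bf 10}_i$ & $O$ & $4$ & ${\bf 5}^{-2}(3)$, $\overline{\bf 5}^{2}(1)$\\
${\bf 1}_i$ & $O$ & $-6$ & ${\bf 1}^0(-3)$\\
${\bf 1}'_i$ & $O$ & $6$ & ${\bf 1}^0(3)$\\
$S$ & $O$ & $4$ & ${\bf 1}^0(2)$
\end{tabular}
\end{ruledtabular}
\end{table}

We impose a symmetry that multiplies each field by $e^{i\pi q/N}$. The superpotential has $q=4$, each $\Phi^c$ has charge $4-q(\Phi)$, and $V$ and $\Sigma$ are neutral. The bulk action is then invariant. With $M_*$ the cutoff, and factors of $\ell$ absorbed in the couplings, the superpotential at $O$ is
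\begin{align}
\label{W}
W={}&\kappa S(\overline{\bf 16}_H{\bf 16}_H-v^2)
+\lambda\,{\bf 10}_{1H}{\bf 16}_H{\bf 16}_H
+\overline\lambda\,{\bf 10}_{2H}\overline{\bf 16}_H\overline{\bf 16}_H\nonumber\\
&+f_{ij}\,{\bf 16}_i{\bf 10}_j{\bf 16}_H
+B_{ij}\,{\bf 16}_i{\bf 16}_j{\bf 10}_{2H}
+\frac{A_{ij}}{M_*}(\overline{\bf 16}_H\Gamma_{ab}{\bf 16}_i)\,{\bf 10}_j^a\,{\bf 10}_{1H}^b\nonumber\\
&+C_{ij}\,{\bf 10}_i{\bf 1}_j{\bf 10}_{2H}+\tfrac12M_{ij}\,{\bf 1}_i{\bf 1}_j+W_N ,
\end{align}
where
\begin{equation}
W_4=\frac{c_{ij}}{M_*}({\bf 16}_i\overline{\bf 16}_H)({\bf 16}_j\overline{\bf 16}_H),\qquad
W_8=c_{ij}\,{\bf 16}_i\overline{\bf 16}_H{\bf 1}'_j .
\end{equation}
Every term has $q=4$ modulo $2N$. We take $\kappa$, $\lambda$, $\overline\lambda$ to be nonzero and $f$, $M$, $c$ to be invertible. The other allowed operators will be added below.

Let the Standard Model singlets in $H$ and $\overline H$ have the constant value $v$, with all other fields zero. The $D$ terms and the bulk $F$ terms vanish, and so does $F_S$. The $F$ terms of the ${\bf 10}$'s vanish because a ${\bf 10}$ contains no Standard Model singlet. All other $F$ terms contain a field that is zero. This is therefore a supersymmetric vacuum. It preserves the combination
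\begin{equation}
R=\tfrac12(q-X)\pmod N ,
\end{equation}
which is an integer for every field and agrees with Eq.~(\ref{content}).

To find the spectrum, note that in the bulk and at $O$ the vacuum breaks $SO(10)$ only to the Georgi-Glashow subgroup, which we call $SU(5)'$. Representations written without an $X$ charge will refer to this subgroup. The broken generators form a ${\bf 10}+\overline{\bf 10}+{\bf 1}$. They eat the ${\bf 10}$ in ${\bf 16}_H$, the $\overline{\bf 10}$ in $\overline{\bf 16}_H$, and one singlet. The other singlet pairs with $S$. The $\nu^c$ and the remaining singlets get mass from $W_N$ and $M$. The couplings $\lambda$, $\overline\lambda$ and $f$ give mass terms at $O$ to the pairs
\begin{equation}
\label{paired}
\overline{\bf 5}({\bf 16}_H)\,{\bf 5}({\bf 10}_{1H}),\qquad
{\bf 5}(\overline{\bf 16}_H)\,\overline{\bf 5}({\bf 10}_{2H}),\qquad
\overline{\bf 5}({\bf 16}_i)\,{\bf 5}({\bf 10}_j).
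\end{equation}

The last of these is an ordinary four-dimensional mass. In each of the first two, both triplets are $(+,+)$ and both doublets are $(+,-)$. With canonical normalization, such a pair has the superpotential
\begin{equation}
\int_0^\ell dy\,(\Phi^c\partial_y\Phi+\Phi'^c\partial_y\Phi')+\epsilon\,\Phi\Phi'\big|_{y=0}.
\end{equation}
Here $\epsilon\propto\lambda v$ may be taken positive, and for the second pair it is replaced by $\overline\epsilon\propto\overline\lambda v$. The boundary conditions at $O$ become $\Phi^c=\epsilon\Phi'$ and $\Phi'^c=\epsilon\Phi$. A $(+,+)$ mode of mass $m$ has $\Phi\propto\cos m(\ell-y)$ and $\Phi^c\propto\sin m(\ell-y)$, with amplitudes of equal modulus. For a $(+,-)$ mode the sine and cosine are interchanged. The masses therefore obey
\begin{equation}
\label{masses}
\tan^2m\ell=\epsilon^2\quad\text{for }(+,+),\qquad\quad \cot^2m\ell=\epsilon^2\quad\text{for }(+,-).
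\end{equation}
Neither equation has a solution at $m=0$. For small $\epsilon$ the lightest triplet has mass $\epsilon/\ell$, which is the usual missing partner mass.

The multiplets left unpaired are $\overline{\bf 5}({\bf 10}_{1H})$, ${\bf 5}({\bf 10}_{2H})$, ${\bf 10}({\bf 16}_i)$ and $\overline{\bf 5}({\bf 10}_i)$. The only zero modes of the first two are $H_d$ and $H_u$, and the others are three families. The adjoint of $SU(5)'$ has zero modes only for the Standard Model gauge fields. The massless spectrum is thus exactly that of the MSSM, with the charges (\ref{R}).

Now add all the other operators allowed by the symmetry, in the bulk and on both branes. Every Standard Model singlet is massive, so the vacuum is nondegenerate and persists order by order in the new couplings. Only singlets with $R=0$ can be shifted, so $Z_N^R$ remains unbroken, and the heavy fields remain heavy. The effective superpotential of the light fields can then contain only terms with $R=2$. The relevant charges are
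\begin{equation}
\begin{array}{l|c}
\text{operator} & R\\ \hline
H_uH_d & 4\\
LH_u & 5\\
LLe^c,\ QLd^c,\ u^cd^cd^c & 3\\
QQQL,\ u^cu^cd^ce^c & 0\\
QQQH_d & -1\\ \hline
Qu^cH_u,\ Qd^cH_d,\ Le^cH_d\ & 2\\
(LH_u)^2 & 10
\end{array}
\end{equation}
For both values of $N$, only the last two lines are allowed. Since $H$ and $\overline H$ are neutral, this holds with any number of insertions of $v/M_*$. The protection requires no small parameter and no separate matter parity.

The mixed anomalies of $Z_N^R$ with the Standard Model group are the universal ones found in Ref.~\cite{Lee}. As there, we assume that they are cancelled by the Green-Schwarz mechanism, so that the symmetry is exact in perturbation theory. It is finally broken along with supersymmetry. For $N=4$ the product $H_uH_d$ is neutral and may appear in the K\"ahler potential, which then gives $\mu\sim m_{3/2}$ \cite{GM,Lee}. For $N=8$ another source of $\mu$ is needed, so $N=4$ is the simpler choice.

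Let us turn to the quark and lepton masses. The $B$ term in Eq.~(\ref{W}) contains the $SU(5)'$ coupling ${\bf 10}\;{\bf 10}\;{\bf 5}$ of the light fields. With $\overline{\bf 16}_H$ replaced by its expectation value, the $A$ term contains their coupling ${\bf 10}\;\overline{\bf 5}\;\overline{\bf 5}$. The ${\bf 1}_i$ serve as right-handed neutrinos. Thus
\begin{equation}
M_U\propto B,\qquad M_D=M_L^T\propto \frac{v}{M_*}A,\qquad M_\nu\propto CM^{-1}C^T .
\end{equation}
The matrix $A$ need not be symmetric, so the lopsided forms discussed in Ref.~\cite{BD} require no further Higgs field. The Dirac masses of the neutrinos are no longer tied to $M_U$.

The relation $M_D=M_L^T$ fails for the first two families. It can be removed by the familiar device of placing them in the bulk \cite{HN,HMR}. For $a=1,2$, replace ${\bf 16}_a$ by two hypermultiplets with the same $q$ and opposite $Z_2'$ parities, and do the same for ${\bf 10}_a$. Their zero modes are
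\begin{equation}
{\bf 16}_a\supset{\bf 10}^1,\qquad
{\bf 16}'_a\supset\overline{\bf 5}^{-3}+{\bf 1}^5,\qquad
{\bf 10}_a\supset{\bf 5}^{-2},\qquad
{\bf 10}'_a\supset\overline{\bf 5}^{2}.
\end{equation}
These are again the multiplets (\ref{content}), and the fields even at $O'$ are still in a real representation. Let $f$ join ${\bf 16}_a$ to ${\bf 10}_a$ with strength $\epsilon_a$, and ${\bf 16}'_a$ to ${\bf 10}'_a$ with strength $\epsilon'_a$. In the first pair the triplets are $(+,+)$, and in the second the doublets are. Equation~(\ref{masses}) applies to both, so the massless spectrum is unchanged.

Now $Q_a$ lies in ${\bf 16}_a$, while $u^c_a$ and $e^c_a$ lie in ${\bf 16}'_a$. Similarly $L_a$ lies in ${\bf 10}_a$ and $d^c_a$ in ${\bf 10}'_a$. All entries of the three charged mass matrices then come from different operators, with the single exception
\begin{equation}
(M_D)_{33}=(M_L)_{33}.
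\end{equation}
Further insertions of $v$ at $O$ do not disturb this equality, since they respect $SU(5)'$. The observed masses and mixings can therefore be accommodated, with $m_b\simeq m_\tau$ at the unification scale when the 33 entries dominate.

\section{Gauge coupling unification and proton decay}

Dorsner \cite{Dorsner}, using the methods of Refs.~\cite{HN,KR}, computed the threshold corrections in a variant of Ref.~\cite{BD} with $H$ and $\overline H$ confined to $O'$. Here they are in the bulk. We shall find the one-loop corrections for the couplings displayed above, without expanding in $\epsilon$ or $v\ell$.

A tower with masses $m_n>0$, and beta function coefficients $b_i$ at each level, adds $b_iJ$ to $2\pi/\alpha_i$, where we regulate the sum as
\begin{equation}
J=\tfrac12\sum_n\ln(1+M_*^2/m_n^2).
\end{equation}
The unperturbed towers have $m_n\ell=n\pi$ or $(n-\frac12)\pi$, with $n\ge1$. The product formulas for the hyperbolic functions give
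\begin{equation}
J_{++}=\tfrac12\ln\frac{\sinh M_*\ell}{M_*\ell},\qquad J_{+-}=\tfrac12\ln\cosh M_*\ell .
\end{equation}
We drop terms of order $e^{-2M_*\ell}$, so that $J_{++}-J_{+-}=-\frac12\ln M_*\ell$.

For a pair obeying Eq.~(\ref{masses}), put $\epsilon=\tan\vartheta$. The $(+,+)$ masses are $|n\pi+\vartheta|/\ell$ with $n$ any integer, and
\begin{equation}
\prod_{n=-\infty}^{\infty}\left[1+\frac{(M_*\ell)^2}{(n\pi+\vartheta)^2}\right]
=\frac{\sinh^2M_*\ell+\sin^2\vartheta}{\sin^2\vartheta}.
\end{equation}
Hence $J=2J_{+-}-\ln\sin\vartheta$. For the $(+,-)$ components one has instead $J=2J_{+-}-\ln\cos\vartheta$.

A Dirac pair of doublets has $b^D=(\frac35,1,0)$, and a pair of triplets has $b^T=(\frac25,0,1)$. Their sum is universal. Let $\mathcal C=(0,2,3)$ denote the Casimirs of the Standard Model factors. Apart from universal terms, there are four contributions.

\begin{enumerate}
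\item The gauge multiplet of $SU(5)'$ gives $-2\mathcal C_iJ_{++}-2(5-\mathcal C_i)J_{+-}$, which reduces to $\mathcal C_i\ln M_*\ell$.

\item The two unpaired Higgs multiplets give $2b_i^DJ_{++}+2b_i^TJ_{+-}$, which reduces to $-b_i^D\ln M_*\ell$.

\item A bulk pair with $(+,+)$ triplets gives $-b_i^T\ln\sin\vartheta-b_i^D\ln\cos\vartheta$, which reduces to $-b_i^T\ln\epsilon$. A pair with $(+,+)$ doublets gives the opposite sign. The total is $-b_i^T\ln E$, where
\begin{equation}
E=\epsilon\,\overline\epsilon\;\frac{\epsilon_1\epsilon_2}{\epsilon'_1\epsilon'_2}.
\end{equation}
If all the families are at $O$, then $E=\epsilon\,\overline\epsilon$.

\item The gauge fields in the ${\bf 10}+\overline{\bf 10}$ of $SU(5)'$ get a bulk mass $M_V$ from $v$. At a level of momentum $p\neq0$ the superpotential contains $\Phi^c(p\Phi-M_V\Sigma)$. One combination of $\Phi$ and $\Sigma$ has a Dirac mass $\sqrt{p^2+M_V^2}$ with $\Phi^c$. The other is eaten by a vector multiplet of the same mass. The two contributions cancel, as $\mathcal N=2$ supersymmetry requires. Only the zero level is left. It lies in $(3,2,\frac16)$ and its conjugate, and gives $b_i^V\ln(M_*/M_V)$ with $b^V=(-\frac25,-6,-4)$.
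\end{enumerate}

The unpaired matter towers come in copies of opposite $Z_2'$ parity, whose sum is universal. So is the contribution of the heavy fields confined to $O$. Gauge kinetic terms at $O'$ respect $G$, and so can shift only $2\pi/\alpha_1$ relative to the others, by an amount we call $k$. With the MSSM coefficients $b=(\frac{33}5,1,-3)$, the couplings at a low scale $\mu_0$ are
\begin{equation}
\label{running}
\frac{2\pi}{\alpha_i(\mu_0)}={\rm const}+k\delta_{i1}+b_i\ln\frac{M_*}{\mu_0}+b_i^V\ln\frac{M_*}{M_V}
+(\mathcal C_i-b_i^D)\ln M_*\ell-b_i^T\ln E .
\end{equation}
We have neglected terms that vanish with $v/M_*$, including those from higher-dimension operators. As a check, the total coefficient of $\ln M_*$ is $(\frac{28}5,-4,-4)$. It is the same for $SU(2)$ and $SU(3)$, so a change of regulator can be absorbed in $k$.

Let $M_G$ be the scale at which $\alpha_1=\alpha_2$ in the MSSM, and let $\delta_3=2\pi(\alpha_3^{-1}-\alpha_2^{-1})$ at that scale. The two differences of Eq.~(\ref{running}) give
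\begin{subequations}
\label{unif}
\begin{align}
E\,M_V^2/\ell^2&=M_G^4\,e^{-\delta_3},\label{unifa}\\
\delta_3&=6\ln\frac{M_*}{M_V}+\frac67\ln M_*\ell-\frac97\ln E+\frac57k .\label{unifb}
\end{align}
\end{subequations}
The first relation is independent of $M_*$ and $k$. It extends a known relation of four-dimensional flipped $SU(5)$ \cite{KM} to any value of $M_V\ell$.

For superpartners near the weak scale, Ref.~\cite{Dorsner} finds $M_G\simeq2.4\times10^{16}$ GeV and $5\lesssim\delta_3\lesssim6$. As an illustration take $k=0$, $M_*\ell=10$, $M_*/M_V=3$, and $\epsilon=\overline\epsilon=\epsilon_a/\epsilon'_a=2$. Then $E=16$ and $\delta_3=5.0$, with
\begin{equation}
1/\ell\simeq1.9\times10^{15}\ {\rm GeV},\qquad M_V\simeq6\times10^{15}\ {\rm GeV},\qquad M_*\simeq1.9\times10^{16}\ {\rm GeV}.
\end{equation}
The choice $M_*/M_V=2$ gives $\delta_3=2.6$ instead. This shows that unification is possible with parameters of order one. It is not a prediction of $\alpha_3$, and the neglected operators may shift $\delta_3$ by an amount of order one.

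More generally, for $k=0$, $\delta_3\le6$, $M_*\ell\ge10$ and $E\le100$, Eq.~(\ref{unifb}) gives $M_*/M_V<6$. Powers of $v/M_*$ are then of little use in suppressing dangerous operators, which is why protection to all orders matters.

There remains proton decay through $d=6$ operators. The heavy gauge bosons of flipped $SU(5)$ are weak doublets with $R=0$. Modulo 4, the light matter doublets have $R=3$ and the light matter singlets have $R=1$. Any weak-doublet current of light quarks and leptons thus has $R=2$, and cannot couple to these bosons. This is the limit of Ref.~\cite{Barr13}, now enforced by the symmetry.

The $SO(10)$ bosons in $(3,2,-\frac56)$ have $R=2$ modulo 4, and do couple. Between fields at $O$ their exchange gives $\sum_n2g^2/m_n^2=g^2\ell^2$, like a single boson of mass $1/\ell$. For the scales above this would be too large if the light families were at $O$, as Dorsner also found in his variant. These bosons are odd under $Z_2'$, however, and so do not connect two zero modes of a bulk multiplet. With the first two families in the bulk, they contribute only through mixing with the third family and through operators suppressed by the cutoff. The lifetime depends on those parameters, and we do not predict it.

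\section{Conclusions}

In flipped $SU(5)$ with the MSSM spectrum, an unbroken symmetry that forbids $\mu$ can act in only two ways. One is the usual action, which forbids Majorana neutrino masses whatever the Higgs sector may be. The other allows them when the symmetry is $Z_4^R$ or $Z_8^R$. Unless fields of weak isospin above one are present, it requires the missing partner Higgs sector and families in ${\bf 16}+{\bf 10}$.

Both symmetries fit into the five-dimensional $SO(10)$ theory of Barr and Dorsner. The doublet-triplet splitting, the unification of gauge couplings and the relation between $m_b$ and $m_\tau$ are retained. The hierarchy of $10^{-4}$ in the symmetry breaking scales is no longer needed, since $\mu$ and the $d=4$ and $d=5$ proton decay operators vanish to all orders until supersymmetry is broken. The unwanted mass relations of the light families can also be removed.

We have not constructed the sectors that break supersymmetry and cancel the discrete anomaly, and the fermion masses are accommodated rather than explained. In particular, once two families are in the bulk, the flavor-blind gaugino mediation of Ref.~\cite{BD} does not carry over automatically.

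\end{document}
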